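\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\wX}{\widetilde{X}}

\begin{document}
\begin{frontmatter}

\title{Exact lower deviation asymptotics for the local mass of branching Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(t,x)$ be the number of particles of a dyadic branching Brownian motion in $\R^d$ that lie at time $t$ in a ball of fixed radius centered at $x$. \"Oz found the exponential rate of decay of $P(X(t,x)<k)$ when $x$ is linear and $k$ is exponential in $t$. We find an asymptotic equivalent of this probability, and of the point probability $P(X(t,x)=k)$. The result holds in every dimension, uniformly over the whole range of $x$ and $k$ in which $P(X(t,x)<k)$ tends to zero. For a linearly moving ball it determines the power of $t$ and the constant in front of the exponential. The power is given by six different formulas, and equals $3d/4$ at the phase transition for a fixed ball.
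\end{abstract}

\begin{keyword}
Branching Brownian motion \sep Lower deviations \sep Local mass \sep Local limit theorem
\MSC[2020] 60J80 \sep 60F10 \sep 35K57
\end{keyword}

\end{frontmatter}

\section{Introduction}

A ball lying well inside the region occupied by a branching Brownian motion (BBM) normally holds exponentially many particles. The probability that it holds far fewer was computed on the logarithmic scale by \"Oz \cite{Oz}. Here we compute it up to a factor $1+o(1)$, for arbitrary centers and thresholds, together with the probability of each single value of the mass (Theorem~\ref{thm1}). We then evaluate the answer for the moving balls of \cite{Oz} (Theorem~\ref{thm2}). We first describe the problem and the earlier work on it.

\subsection{Formulation of the problem}

Let $Z$ be a BBM in $\R^d$, $d\geq1$, started from one particle at the origin. Particles move as independent standard Brownian motions, and each splits in two at rate $\beta>0$. Write $Z_t(D)$ for the number of particles in $D$ at time $t$. Fix $R>0$, let $B=B(0,R)$ be the open ball of radius $R$, and set
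$$X(t,x)=Z_t(B+x).$$
We take $\beta=1$ throughout. By Brownian scaling, the results for general $\beta$ follow on replacing $(t,x,R)$ by $(\beta t,\sqrt\beta x,\sqrt\beta R)$.

For $\theta\geq0$ and $0\leq a<1-\theta^2$, define
\begin{equation}\label{f}
g(\rho)=\sqrt{(1-\rho)(1-a-\rho)},\qquad f(\rho)=\rho+\frac{(g(\rho)-\theta)^2}{\rho},\qquad I=I(\theta,a)=\min_{0<\rho\leq1-a}f(\rho).
\end{equation}
In \cite{Oz} the minimum is taken over $\rho\leq\bar\rho:=1-a/2-\sqrt{a^2/4+\theta^2}$. This makes no difference, since $f(\bar\rho)=\bar\rho$ and $f(\rho)\geq\rho$.

\begin{thma}[Logarithmic asymptotics; \cite{Oz}]
Let $0\leq\theta<1$ and $0\leq a<1-\theta^2$. Let $\mathbf e$ be a unit vector, $x_0=|x_0|\mathbf e$, and $x_t=x_0+\theta\sqrt2\,t\,\mathbf e$. Then
$$P\big(X(t,x_t)<e^{at}\big)=e^{-tI(\theta,a)+o(t)}.$$
\end{thma}

Our problem is to find equivalents of $P(X(t,x)<k)$ and $P(X(t,x)=k)$ without prescribing how $x$ and $k$ depend on $t$.

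\subsection{History}

Biggins \cite{Big} showed that the typical mass in a linearly moving set is governed by the limit of an additive martingale. Near the edge of the population the derivative martingale of Lalley and Sellke \cite{LS} takes over; for half-lines in dimension one, see Cortines, Hartung and Louidor \cite{CHL} and Flath \cite{Fla}. The probability that a ball is occupied solves the Fisher--KPP equation. Following Bramson's one-dimensional work \cite{Bra}, G\"artner \cite{Gar} located the front of this equation in $\R^d$ up to a bounded error, and Roquejoffre, Rossi and Roussier-Michon \cite{RRR} proved convergence to a travelling wave.

Theorem A has been extended to shrinking balls by \"Oz \cite{Oz2}, and has an analogue for level sets of branching random walks due to Zhang \cite{Zha}. These results are logarithmic. Exact lower deviation asymptotics for the maximum of one-dimensional BBM, that is, for an empty half-line, were predicted by Derrida and Shi \cite{DS} and proved by Chen, He and Mallein \cite{CHM}. Their work is the closest to ours, and we take from it the decomposition at the first branching time. Recently Chen and Hou \cite{CH} found the exact left tails of the martingale limits; their exponent is the number $\kappa$ below. For lower deviations of the point probabilities of Galton--Watson processes, see Fleischmann and Wachtel \cite{FW}. Upper deviations of level sets are treated in \cite{AHS,CM}.

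\subsection{Motivation}

The error term in Theorem A hides the dimension and the size of the ball, and it cannot distinguish an empty ball from a ball with $e^{\sqrt t}$ particles. An equivalent detects these differences, and it also yields the law of the mass conditioned on being small.

Two ingredients are needed beyond the method of \cite{CHM}. The first is a limit theorem for $X(s,y)$ at the places where it is of order $k$, valid for every relative size of $k$ and $s$ (Proposition~\ref{front}). The second is a uniform bound on complex Laplace transforms behind those places (Lemma~\ref{behind}).

\medskip
\textbf{Outline:} Section~\ref{results} states the results, and Section~\ref{prep} supplies the two ingredients. Theorem~\ref{thm1} is proved in Section~\ref{proof1}, using deterministic facts that are established in Section~\ref{opt}. Theorem~\ref{thm2} is proved in Section~\ref{proof2}.

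\section{Results}\label{results}

Let $p_t$ be the Brownian transition density and let $\chi=(d+2)/2$. We write $w_+=\max(w,0)$, and $\Rightarrow$ for convergence in law. The positive constants $c,C$ may change from line to line and may depend on $d$ and $R$. Further dependence is shown by subscripts.

Let $\xi_i(r)$ be the first coordinates of the particles alive at time $r$. For $q\in[0,1]$ put
\begin{equation}\label{W}
Y_i(r)=(1+q)r-\sqrt{2q}\,\xi_i(r),\qquad W_q=\lim_{r\to\infty}\sum_i\Theta_q(Y_i(r)),
\end{equation}
where $\Theta_q(w)=e^{-w}/(1-q)$ for $q<1$ and $\Theta_1(w)=we^{-w}$. Up to a constant factor, $W_q$ is the limit of an additive martingale if $q<1$, and of the derivative martingale if $q=1$. Let $\kappa=\kappa(q)\in[\sqrt2-1,1]$ be the positive root of
\begin{equation}\label{kappa}
q\kappa^2+(1+q)\kappa=1.
\end{equation}
With $W_q'$ an independent copy of $W_q$, set
$$b(q)=(2\pi)^{-d/2}\int_Be^{\sqrt{2q}\,z_1}\dd z,\qquad \cA(q)=\frac{E[(W_q+W_q')^{-\kappa}]}{\kappa\, b(q)^\kappa}.$$
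We shall see that $\cA$ is finite, positive and continuous on $[0,1]$. To a pair $(\theta,a)$ we attach the unique minimizer $\hat\rho$ in \eqref{f} and the numbers
$$q=1-\frac{a}{1-\hat\rho},\qquad\kappa=\kappa(q),\qquad \varsigma=1-\frac{\kappa\hat\rho}{1-\hat\rho}.$$

Given $t>1$, $x\in\R^d$ and an integer $k\geq1$, we use the parameters
\begin{equation}\label{par}
\theta=\frac{|x|}{\sqrt2\,t},\qquad a=\frac1t\log\frac{k\,t^{\chi}}{1+\log k}.
\end{equation}
When $a<1-\theta^2$, define
\begin{equation}\label{J}
T(y)=t-\frac{at}2-\sqrt{\frac{a^2t^2}4+\frac{|y|^2}2},\qquad J=\int_{\{T>0\}}e^{-T(y)}p_{T(y)}(y-x)\dd y,
\end{equation}
and
$$\Pi(t,x,k)=\cA(q)\,\frac{(1-\hat\rho)^{\chi\kappa}}{1+q}\,J.$$

\begin{theorem}[Uniform lower deviation asymptotics]\label{thm1}
There are positive constants $\omega_k,\omega_k'$, depending only on $k$, $d$ and $R$ and tending to $1$ as $k\to\infty$, with the following property. Let $t\to\infty$, and let $x\in\R^d$ and the integer $k\geq1$ vary in any way such that the parameters \eqref{par} satisfy
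\begin{equation}\label{range}
t(1-\theta^2-a)\to\infty.
\end{equation}
Then
$$P(X(t,x)<k)\sim\omega_k\,\Pi(t,x,k),\qquad P(X(t,x)=k)\sim\omega_k'\,\frac{\kappa}{k}\,\Pi(t,x,k).$$
Moreover, as $t\to\infty$, condition \eqref{range} is necessary and sufficient for $P(X(t,x)<k)\to0$.
\end{theorem}

\begin{remark}
The theorem covers moderate and large deviations, bounded, subexponential and exponential thresholds, and all transitions between them. The empty ball is the case $k=1$ of the first formula. The constants $\omega_k$ and $\omega'_k$ matter only for bounded $k$. They are expressed in \eqref{omega} through a compound Poisson process, and we have no closed form for them.
\end{remark}

\begin{corollary}[The conditioned process]\label{cor1}
Assume \eqref{range} and condition on $\{X(t,x)<k\}$. The first branching time $\tau$ satisfies $\tau/(\hat\rho t)\to1$ in probability. If $k\to\infty$, then for every $\lambda\in(0,1]$,
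$$P\big(X(t,x)<\lambda k\mid X(t,x)<k\big)=\lambda^\kappa+o(1).$$
\end{corollary}

In the setting of Theorem A the integral $J$ can be evaluated. In the next two statements, $I,\hat\rho,q,\kappa$ and $\varsigma$ are attached to the fixed pair $(\theta,a)$.

\begin{theorem}[Exact asymptotics for a moving ball]\label{thm2}
Under the assumptions of Theorem A,
$$P\big(X(t,x_t)<e^{at}\big)\sim\omega\,\cA(q)\left(\frac{((1-\hat\rho)t)^{\chi}}{1+at}\right)^{\kappa}\mathcal G_t\,e^{-tI(\theta,a)},$$
where $\omega=1$ if $a>0$, $\omega=\omega_1$ if $a=0$, and
$$\mathcal G_t=\begin{cases}
\dfrac{e^{\kappa\sqrt{2q}\,|x_0|}}{\sqrt{\varsigma^{d-1}(8q+\varsigma(1-q)^2)}},&\theta>0\text{ or }a>1/2,\\[4mm]
\dfrac1{\sqrt{8q}}\left(\dfrac{q\kappa^2\hat\rho\, t}{\pi}\right)^{(d-1)/2}\displaystyle\int_{S^{d-1}}e^{\kappa\sqrt{2q}\,x_0\cdot\mathbf n}\dd\mathbf n,&\theta=0,\ a<1/2,\\[4mm]
\dfrac{\Gamma(d/4)}{2\Gamma(d/2)}\left(\dfrac t4\right)^{d/4},&\theta=0,\ a=1/2.
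\end{cases}$$
Here $\mathrm d\mathbf n$ is surface measure (counting measure if $d=1$).
\end{theorem}

\begin{corollary}[The polynomial correction]\label{cor2}
Under the same assumptions, $t^{-\mathsf p}e^{tI(\theta,a)}P(X(t,x_t)<e^{at})$ has a positive finite limit, where
$$\mathsf p=\begin{cases}
\kappa d/2,&\theta>0,\ a>0,\\
(\sqrt2-1)(d+2)/2,&\theta>0,\ a=0,\\
(\sqrt2-1)(d+2)/2+(d-1)/2,&\theta=0,\ a=0,\\
d/\sqrt{2(1-a)}-1/2,&\theta=0,\ 0<a<1/2,\\
3d/4,&\theta=0,\ a=1/2,\\
d/2,&\theta=0,\ 1/2<a<1.
\end{cases}$$
In the last case the limit is $|B|^{-1}(2\pi a^2/(2a-1))^{d/2}$, where $|B|$ is the volume of $B$.
\end{corollary}

\begin{proof}
If $a=0$, then $q=1$ and $\kappa=\sqrt2-1$. If $\theta=0$ and $a<1/2$, then $\hat\rho=\sqrt{(1-a)/2}$ and $\kappa=1/\hat\rho-1$. If $\theta=0$ and $a\geq1/2$, then $\hat\rho=1-a$, $q=0$, $\kappa=1$ and $\varsigma=2-1/a$. Finally $W_0$ is a standard exponential variable, so $\cA(0)=1/b(0)$.
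\end{proof}

\section{Preparations}\label{prep}

We use two classical results. For the first see \cite{LS,Kyp}, and for the second see \cite{McK}.

\begin{proposition}[Martingale limits]\label{mart}
For $q\in[0,1]$, almost surely $\min_iY_i(r)\to\infty$, and the limit in \eqref{W} exists in $(0,\infty)$.
\end{proposition}

Splitting at the first branching time shows that $W_q$ has the law of $e^{-Y}(W_q+W_q')$, where $Y$ is an independent copy of the value of $Y_i$ for the initial particle at that time. Since $Y$ has a density and is unbounded above, $W_q$ has a density and charges every neighbourhood of $0$.

\begin{proposition}[McKean's representation]
For complex $z$ with $|z|\leq1$, the function $u(s,y)=E[z^{X(s,y)}]$ solves $\partial_su=\frac12\Delta u-u+u^2$ with $u(0,\cdot)=1-(1-z)\mathbf 1_B$.
\end{proposition}

For real $k\geq1$ put
$$L=L_k=1+\log k,\qquad K=K_k=\log(k/L_k)\in[0,L_k],$$
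$$w=w_k(s,y)=K+\chi\log s-s+\frac{|y|^2}{2s},\qquad v=v_k(s,y)=1-E\big[(1-1/k)^{X(s,y)}\big].$$
The set where $w_k$ is bounded is the \emph{front of level $k$}: there $X$ will be of order $k$. With $\cL=\partial_s-\frac12\Delta-1$ we have $\cL v=-v^2$ and $v(0,\cdot)=k^{-1}\mathbf 1_B$. Let $\mu(\mathrm dz)=(2\pi)^{-d/2}\mathbf 1_B(z)\dd z$. The solution of $\cL m=0$ with the same initial value is
$$m=k^{-1}e^sp_s*\mathbf 1_B=\frac sL\,\mu*e^{-w},$$
and $v\leq\min(1,m)$. For $s\geq1$ and $z\in B$,
\begin{equation}\label{Q}
Q:=\frac{|y|^2}{2s^2}=1+\frac{w-K-\chi\log s}{s}\leq1+\frac ws,\qquad|w(s,y-z)-w(s,y)|\leq C\sqrt{1+w(s,y)_+}.
\end{equation}

\begin{definition}
A sequence of triples $(k,s,y)$ has \emph{type} $(w_*,q)\in\R\times[0,1]$ if $s\to\infty$, $w_k(s,y)\to w_*$ and $Q\to q$.
\end{definition}

By \eqref{Q}, $L/s\to1-q$ along such a sequence.

\subsection{The mass at the front}

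We first show that for times of order $L$, the linear approximation is accurate ahead of the front.

\begin{lemma}\label{linear}
Let $M\geq d$ and $\eta=1/(6M)$. If $1\leq s\leq ML$ and $w\geq0$, then
$$0\leq1-v/m\leq C_M\big(e^{-\eta w/2}+Lk^{-\eta/2}\big).$$
\end{lemma}

\begin{proof}
By Duhamel's formula, $m-v=\int_0^se^{s-r}p_{s-r}*v(r,\cdot)^2\dd r$. By Jensen's inequality,
$$v(r,y)^2\leq m(r,y)^{1+\eta}\leq C\int_B\big(k^{-1}e^rp_r(y-z)\big)^{1+\eta}\dd z.$$
Since $p_r^{1+\eta}\leq r^{-\eta d/2}p_{r/(1+\eta)}$, convolving the Gaussian densities gives
$$(m-v)(s,y)\leq C\int_Bk^{-1}e^sp_s(y-z)\,\mathcal I(y-z)\dd z,$$
where
$$\mathcal I(y)=k^{-\eta}\int_0^sr^{-\eta d/2}e^{\eta\phi(r)}\dd r,\qquad\phi(r)=r-\frac{Qrs}{s+\eta(s-r)}.$$
If $Q\leq1-2\eta$, then $\phi'\geq1-Q(1+\eta)\geq\eta$, so
$$\mathcal I(y)\leq C_M\big(k^{-1}s^{-d/2}e^{\phi(s)}\big)^\eta=C_M(se^{-w}/L)^\eta\leq C_Me^{-\eta w}.$$
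If $Q>1-2\eta$, then $\phi(r)\leq3\eta r\leq L/2$, so $\mathcal I(y)\leq C_MLk^{-\eta/2}$. Apply these bounds at $y-z$, where $w(s,y-z)\geq w(s,y)/2-C$ by \eqref{Q}.
\end{proof}

\begin{lemma}\label{ahead}
\textup{(i)} For all $k\geq1$, $s\geq1$, $y\in\R^d$ and $\delta\in(0,1)$,
\begin{equation}\label{upper}
v\leq C(1+w_+)e^{-w+R|y|/s},\qquad v\leq C_\delta e^{-(1-\delta)w_+}.
\end{equation}
\textup{(ii)} For each $q\in[0,1]$ there is a function $\epsilon_q$, tending to $0$ at $+\infty$, such that along every sequence of type $(w_*,q)$ with $w_*\geq1$ and $k\to\infty$,
$$\limsup\left|\frac{v_k(s,y)}{b(q)\Theta_q(w_*)}-1\right|\leq\epsilon_q(w_*).$$
\end{lemma}

\begin{proof}
\underline{Step 1}: Two barriers. Fix $\delta\in(0,1/2)$. We choose $M$ large, then $H$ large, then $k_0$ large, and consider $k\geq k_0$ and $s\geq s_0:=ML$. By \eqref{Q} and the choice of $M$, we have $Q\geq1-\delta/2$ where $w\geq0$. On $\{w\geq2\}$ define
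$$F_\pm=A_\pm(s)\,e^{-w}\,\frac{1-e^{-\nu_\pm\alpha_\pm(w)}}{\nu_\pm},\qquad\nu_\pm=\frac{(1\pm\delta)L}{s},\qquad\alpha_\pm(w)=w\pm\Big(H-\frac1w\Big),$$
$$A_\pm(s)=(1\pm\delta)^2\exp\Big(\pm\int_{s_0}^s(r^{-9/8}+Lr^{-2})\dd r\Big).$$
We have $(\partial_s-\frac12\Delta)w=1/s-1-Q$ and $\frac12|\nabla w|^2=Q$. Hence, for smooth $G=G(s,w)$,
$$\cL(e^{-w}G)=e^{-w}\big[G_s-G/s+(Q-1+1/s)G_w-QG_{ww}\big].$$
Dropping the subscripts $\pm$, we obtain $\cL F=Ae^{-w-\nu\alpha}\mathcal B$, with
$$\mathcal B=\frac{A'}A\,\frac{e^{\nu\alpha}-1}{\nu}+\frac{(w+1)\alpha'-\alpha}{s}+\frac{\alpha'}s\big((1\pm\delta)QL\alpha'-K-\chi\log s\big)-Q\alpha''.$$
The second term has modulus at most $(H+1)/s$. Comparing $w$ with $s^{1/4}$ shows that $s^{-9/8}w+w^{-3}\geq s^{-7/8}$.

For the upper sign, $1\leq\alpha'\leq2$ and $(1+\delta)QL\geq L\geq K$. Therefore, for $k_0$ large,
$$\mathcal B_+\geq s^{-9/8}w+w^{-3}-\frac{H+1+2\chi\log s}{s}\geq0.$$

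For the lower sign we work where $\alpha_->0$, so that $w>H-1$. For $k_0$ large, $K\geq(1-\delta)L$. Since $0<\alpha'\leq1$ and $Q\leq1+w/s$, the third term of $\mathcal B_-$ is at most $Lw/s^2$. The first term is at most $-(s^{-9/8}+Ls^{-2})(w-H)$. Thus
$$\mathcal B_-\leq-s^{-9/8}w-w^{-3}+\frac{3H+1}s\leq-\frac1{2w^3}.$$
Let $\|\mu\|$ be the mass of $\mu$. For $H$ large,
$$\frac{\|\mu\|F_-^2}{A_-e^{-w-\nu_-\alpha_-}}\leq\|\mu\|w^2e^{-w/2}\leq\frac1{2w^3}.$$
So $\cL F_-\leq-\|\mu\|F_-^2$ on $\{w\geq2,\ \alpha_->0\}$. Set $F_-=0$ off this set. Near the boundary of the set, $F_-$ is the positive part of a smooth function, so the inequality holds weakly everywhere. The Cauchy--Schwarz inequality then gives $\cL(\mu*F_-)\leq-(\mu*F_-)^2$.

\underline{Step 2}: Comparison. By \eqref{Q} there is $w_0$, depending only on $R$, such that $w(s,y)\geq w_0$ implies $w(s,y-z)\geq2$ for $z\in B$. We claim that
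\begin{equation}\label{sandwich}
\mu*F_-\leq v\leq\mu*F_+\qquad\text{on }\{s\geq s_0,\ w\geq w_0\}.
\end{equation}
At time $s_0$ we have $F_+\geq Me^{-w}$ if $H$ is large, so $\mu*F_+\geq m\geq v$. On $\{w=w_0\}$ we have $\mu*F_+\geq c\min(H,M)\geq1\geq v$. Since $\cL v\leq0\leq\cL(\mu*F_+)$, the maximum principle gives the upper bound.

At time $s_0$ the function $\mu*F_-$ is at most $(1-\delta)m$, and it vanishes unless $w\geq H/2$. By Lemma~\ref{linear} it is at most $v$ when $H$ and $k_0$ are large. The comparison principle for bounded weak subsolutions on $\R^d$ gives the lower bound.

\underline{Step 3}: Conclusion. For (i), use the barriers with $\delta=1/4$, and let $k\geq k_0$ first. The first bound in \eqref{upper} is trivial for $w\leq w_0$. Otherwise it follows from $v\leq M\mu*e^{-w}$ if $s\leq s_0$, and from \eqref{sandwich} if $s\geq s_0$. Here we use \eqref{Q} and $w(s,y-z)\geq w(s,y)-R|y|/s$. For $k<k_0$, use $v_k\leq v_1\leq k_0v_{k_0}$. The second bound follows from the first, because $v\leq1$ and $|y|/s\leq\sqrt{2(1+w_+)}$.

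For (ii), we may take $y$ on the positive first axis. Then $w(s,y-z)\to w_*-\sqrt{2q}\,z_1$. If $q<1$, this gives $m\to b(q)\Theta_q(w_*)$, and Lemma~\ref{linear} applies with any $M>\max(d,1/(1-q))$. If $q=1$, then $\nu_\pm\to0$, and for large $w_*$ the two bounds in \eqref{sandwich} converge to
$$(1\pm\delta)^2e^{\pm1/M}\,b(1)\,(w_*+O(H))\,e^{-w_*}.$$
Since $\delta$ and $1/M$ can be taken arbitrarily small, (ii) follows.
\end{proof}

The next lemma replaces Lemma~\ref{ahead}(ii) when $k$ is fixed. As in \cite{NRR,RRR}, we first prove convergence far ahead of the front and then carry it back.

\begin{lemma}\label{fixed}
Let $\phi$ be a radial classical solution of $\cL\phi=-U\phi$ for $s\geq1$, with $0<\phi\leq v_1$ and $0\leq U\leq2v_1$. There are $c_\phi,C_\phi\in(0,\infty)$ such that, if $s\to\infty$ and $w_1(s,y)\to w_*\geq1$, then
$$\limsup|e^{w_*}\phi(s,y)-c_\phi w_*|\leq C_\phi.$$
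\end{lemma}

\begin{proof}
Put $\xi=|y|-\sqrt2s$ and $V(s,\xi)=(|y|/\sqrt2)^{(d-1)/2}e^{\sqrt2\xi}\phi(s,y)$. Then
$$w_1=\chi\log s+\sqrt2\xi+\frac{\xi^2}{2s},\qquad V_s=\frac12V_{\xi\xi}-\Big(U+\frac{(d-1)(d-3)}{8|y|^2}\Big)V.$$
By \eqref{upper}, the potential is $O(s^{-5/4})$ on $\{\xi\geq0\}$, the function $V(s,\cdot)$ has Gaussian decay at $+\infty$, and $V(s,0)\leq Cs^{-3/2}\log s$ for $s\geq2$. Apply the Feynman--Kac formula on the half-line from a time $s_1\geq2$. With $p$ now the one-dimensional kernel, $V(s,\xi)$ equals $\exp(O(s_1^{-1/4}))$ times
$$\int_0^\infty\big(p_{s-s_1}(\xi-z)-p_{s-s_1}(\xi+z)\big)V(s_1,z)\dd z+\int_{s_1}^s\frac{\xi\,p_{s-r}(\xi)}{s-r}\,V(r,0)\dd r.$$
Let $s\to\infty$ with $\xi s^{-1/4}\in[1/2,2]$. The first integral is equivalent to $\xi s^{-3/2}D(s_1)$, where
$$D(s_1)=\sqrt{2/\pi}\int_0^\infty zV(s_1,z)\dd z\in(0,\infty).$$
In the second integral, the times $r\leq s/2$ contribute at most $C\xi s^{-3/2}s_1^{-1/4}$. The times $r>s/2$ contribute at most $Cs^{-3/2}\log s=o(\xi s^{-3/2})$. So all limit points of $s^{3/2}V/\xi$ lie between $e^{-Cs_1^{-1/4}}D(s_1)$ and $e^{Cs_1^{-1/4}}(D(s_1)+Cs_1^{-1/4})$. Since $s_1$ is arbitrary, $s^{3/2}V/\xi$ converges to some $c'\in(0,\infty)$, uniformly in this range of $\xi$.

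Now put $l=s^{1/4}$ and $\zeta=\xi+(\chi\log s)/\sqrt2$. Consider the rectangle of times in $[s-s^{3/4},s]$ and positions $0\leq\zeta\leq l$. In it, $w_1=\sqrt2\zeta+o(1)$, and \eqref{upper} gives
$$s^{3/2}V=(1+o(1))e^{w_1}\phi\leq C(1+\zeta),\qquad U\leq Ce^{-\zeta}.$$
The rest of the potential is $O(s^{-2})$. Apply the Feynman--Kac formula to $s^{3/2}V$ in the rectangle, from $\zeta=w_*/\sqrt2+o(1)$. Paths that exit at $0$ contribute $O(1)$. Paths that stay in $(0,l)$ for time $s^{3/4}$ have probability $O(e^{-cs^{1/4}})$ and are negligible. Paths that exit at $l$ contribute
$$(1+o(1))\,c'l\,\mathbf E\big[e^{-\int U};\text{ exit at }l\big].$$
The Green function of $(0,l)$ at a point $z$ is at most $2z$. Hence the expectation lies between $\zeta/l-C\int_0^lze^{-z}(z/l)\dd z-o(1/l)$ and $\zeta/l$. This proves the lemma with $c_\phi=c'/\sqrt2$.
\end{proof}

For $q<1$, part (i) below is a version of the theorem of Biggins \cite{Big}. For $q=1$ it is the counterpart for balls in $\R^d$ of results in \cite{CHL,Fla}. The passage from the lemmas to the limit law is the argument of Lalley and Sellke \cite{LS}.

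\begin{proposition}[Limit laws at the front]\label{front}
\textup{(i)} Along a sequence of type $(w_*,q)$ with $k\to\infty$,
$$X(s,y)/k\Rightarrow b(q)e^{-w_*}W_q.$$
\textup{(ii)} There is a compound Poisson process $S$, with positive integer jumps and with jumps of size one at a positive rate, such that if $s\to\infty$ and $w_1(s,y)\to w_*\in\R$, then
$$X(s,y)\Rightarrow S(e^{-w_*}W_1).$$
Here $S$ is independent of $W_1$.
\end{proposition}

\begin{proof}
(i) Take $y$ on the positive first axis. Fix $r$, and let $z_i$ be the positions of the particles at time $r$. By the branching property,
$$1-v_k(s,y)=E\prod_i\big(1-v_k(s-r,y-z_i)\big).$$
The sequence $(k,s-r,y-z_i)$ has type $(w_*+Y_i(r),q)$. Bound each factor from both sides by Lemma~\ref{ahead}(ii) (or by $0$ and $1$), apply Fatou's lemma, and then let $r\to\infty$. Proposition~\ref{mart} and bounded convergence give
$$1-v_k(s,y)\to E\exp\big(-b(q)e^{-w_*}W_q\big).$$
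For $\lambda>0$, apply this with $k'=1/(1-e^{-\lambda/k})$, for which $w_{k'}\to w_*-\log\lambda$. This identifies the limit of $Ee^{-\lambda X/k}$.

(ii) For $z\in[0,1)$, Lemma~\ref{fixed} applies to $\phi=U=1-E[z^X]$. Call the resulting constant $\psi(z)$. The argument for (i) gives
$$E[z^{X(s,y)}]\to E\exp\big(-\psi(z)e^{-w_*}W_1\big).$$
By \eqref{upper}, $\psi(1-1/k)\leq Ce^{-K_k}$, so $\psi(1-)=0$. Differentiating McKean's equation at $z=0$ shows that Lemma~\ref{fixed} also applies to $\phi=P(X=1)$, with $U=2v_1$.

Choose a sequence $(s,y)$ along which $w_1\to\infty$ so slowly that $\phi/\Theta_1(w_1)\to c_\phi$ for this last function and for $\phi=1-E[z^X]$ with every rational $z$. Along a subsequence, $P(X=j)/\Theta_1(w_1)$ has a limit $\pi_j$ for every $j\geq1$, and $\pi_1>0$. Then $\psi(z)=\psi(0)-\sum_j\pi_jz^j$ for rational $z$, and by monotonicity for all $z\in[0,1)$. As $\psi(1-)=0$, we get $\psi(z)=\sum_j\pi_j(1-z^j)$ with $\sum_j\pi_j<\infty$. Take $S$ with jump rates $(\pi_j)$.
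\end{proof}

\subsection{Estimates behind the front}

For $t>1$ and real $k\geq1$, let $\ell=K_k+\chi\log t$ and
$$\sigma_{k,t}(y)=\frac\ell2+\sqrt{\frac{\ell^2}4+\frac{|y|^2}2}.$$
This is the positive root of $\sigma-|y|^2/(2\sigma)=\ell$. It is $2^{-1/2}$-Lipschitz in $y$, it is at least $|y|/\sqrt2$, and its derivative in $\ell$ is at least $1/2$. Moreover,
\begin{equation}\label{wsigma}
w_k(s,y)=\chi\log\frac st-\int_{\sigma_{k,t}(y)}^s\Big(1+\frac{|y|^2}{2h^2}\Big)\dd h.
\end{equation}

\begin{lemma}\label{behind}
Let $k\geq1$, $|\eta|\leq\pi k$, $\zeta=(1+i\eta)/k$ and $N=|1+i\eta|$. Put
$$u(s,y)=E\big[e^{-\zeta X(s,y)}\big],\qquad\dot u(s,y)=k^{-1}E\big[X(s,y)e^{-\zeta X(s,y)}\big].$$
For $1\leq s\leq t$, $r=s-\sigma_{k,t}(y)$ and $\delta\in(0,1)$,
$$|u|\leq C\min(1,e^{-3r/4}N^{-1/3}),\qquad|\dot u|\leq C_\delta N^{\delta-1}\min(1,e^{-3r/4}N^{-1/3}).$$
\end{lemma}

\begin{proof}
We work with the front of level $j=\max(1,k/N)$. Since $\max(1,N/4)\leq k/j\leq N$,
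\begin{equation}\label{KK}
K_k-K_j\geq\log(k/j)-\log(1+\log(k/j))\geq(1-\delta)\log N-C_\delta.
\end{equation}

\underline{Step 1}: There is $c_0>0$, independent of $k$ and $\eta$, such that $|u|\leq1-c_0$ on $\{s\geq1,\ w_j=-2\}$. Suppose instead that $|u|\to1$ along a sequence. We pass to subsequences as needed.

If $j\to\infty$, then $s\geq K_j\to\infty$ and $j\zeta\to\zeta_*$, where $|\zeta_*|=1$ and $\operatorname{Re}\zeta_*\geq0$. By Proposition~\ref{front}(i), $u\to E\exp(-\zeta_*b(q)e^2W_q)$ for some $q$. This has modulus less than $1$, because $W_q$ has a density.

If $j$ is bounded, then $e^{-\zeta}$ converges to a point of the closed unit disc other than $1$. Also $P(X=0)$ and $P(X=1)$ are bounded below: by positivity and continuity if $s$ is bounded, and by Proposition~\ref{front}(ii) if $s\to\infty$. Again $\limsup|u|<1$, a contradiction.

\underline{Step 2}: Let $\Xi$ be a Brownian motion from $0$. For $A\geq2$ put
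$$\vartheta_A=\inf\{h\geq0:w_j(s-h,y+\Xi_h)\geq-A\}.$$
Since $w_j(1,\cdot)\geq-1$, we have $\vartheta_A\leq s-1$. Let $r_j=s-\sigma_{j,t}(y)$. By \eqref{wsigma}, $s-\vartheta_A\leq\sigma_{j,t}(y+\Xi_{\vartheta_A})+A$, and so $\vartheta_A+|\Xi_{\vartheta_A}|/\sqrt2\geq r_j-A$. If $\gamma>0$ and $\gamma+\gamma^2/4<c$, then $\sup_h\exp(-ch+\gamma h+\gamma|\Xi_h|/\sqrt2)$ is integrable, by Doob's inequality and summation over unit time intervals. Hence
\begin{equation}\label{exit}
\mathbf Ee^{-c\vartheta_A}\leq C_{c,\gamma}\min(1,e^{-\gamma(r_j-A)}).
\end{equation}

We have $(\partial_s-\frac12\Delta)|u|^2\leq2|u|^2(\operatorname{Re}u-1)\leq0$. By Step 1 and the maximum principle, $|u|\leq1-c_0$ on $\{s\geq1,\ w_j\leq-2\}$. The Feynman--Kac formula with potential $1-u$ now gives $|u|\leq\mathbf Ee^{-c_0\vartheta_2}$. Use \eqref{exit} with $t=s$, in which case \eqref{wsigma} gives $r_j\geq-w_j/2$ on this set. We can therefore fix $A$, independent of $k$ and $\eta$, such that $|u|\leq1/20$ on $\{s\geq1,\ w_j\leq-A\}$.

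\underline{Step 3}: On $\{s\geq1,\ w_j\geq-A\}$ we have $w_k\geq K_k-K_j-A$. There, by \eqref{upper} and \eqref{KK} with $\delta/2$ in place of $\delta$,
$$|\dot u|\leq E\big[(X/k)e^{-X/k}\big]\leq E\big[1-e^{-X/k}\big]\leq v_k\leq C_\delta N^{\delta-1}.$$
The function $\dot u$ solves $\partial_s\dot u=\frac12\Delta\dot u-(1-2u)\dot u$. Before time $\vartheta_A$, both $1-u$ and $1-2u$ have real part at least $0.9$. So, for all $s\geq1$ and $y$,
$$|u|\leq\mathbf Ee^{-0.9\vartheta_A},\qquad|\dot u|\leq C_\delta N^{\delta-1}\mathbf Ee^{-0.9\vartheta_A}.$$
As $3/4+9/64<0.9$, we may take $\gamma=3/4$ in \eqref{exit}. Finally $r_j\geq r+(K_k-K_j)/2\geq r+\frac49\log N-C$ by \eqref{KK}.
\end{proof}

Let $\wX(s,y)$ be the sum of two independent copies of $X(s,y)$.

\begin{lemma}\label{pair}
Let $k\geq1$ be an integer, $1\leq s\leq t$ and $r=s-\sigma_{k,t}(y)\in\R$. For every $\gamma\in(0,3/2]$,
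$$P(\wX(s,y)<k)+kP(\wX(s,y)=k)\leq C_\gamma e^{-\gamma r}.$$
If, along a sequence, $r$ is bounded, $k\to\infty$ and $\wX/k\Rightarrow\Upsilon$, then $\Upsilon$ has a continuous density on $(0,\infty)$, and $kP(\wX=k)$ converges to its value at $1$.
\end{lemma}

\begin{proof}
With $\eta=0$ we have $P(\wX<k)\leq eu^2\leq Ce^{-\gamma r}$. Since $2u\dot u=k^{-1}E[\wX e^{-\zeta\wX}]$, Fourier inversion gives
$$kP(\wX=k)=\frac1{2\pi}\int_{-\pi k}^{\pi k}e^{1+i\eta}\,2u\dot u\dd\eta.$$
Use Lemma~\ref{behind} with $\delta=\gamma/9$, and the inequality $\min(1,z)^2\leq z^{4\gamma/3}$. They give
$$|u\dot u|\leq C_\gamma e^{-\gamma r}N^{-1-\gamma/3},$$
which is integrable in $\eta$. This proves the bound.

Along the given sequence, $2u\dot u\to E[\Upsilon e^{-(1+i\eta)\Upsilon}]$ with the same domination. So the measure $ze^{-z}P(\Upsilon\in\mathrm dz)$ has an integrable Fourier transform. Dominated convergence and Fourier inversion finish the proof.
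\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{proof1}

We condition on the time and place of the first branching. We show that it occurs at the front of level $k$, and then apply Proposition~\ref{front} to the two subtrees.

With the parameters \eqref{par}, $T(y)=t-\sigma_{k,t}(y)$ and $t(1-\theta^2-a)=-w_k(t,x)$. Put
\begin{equation}\label{cost}
\cC(h,y)=h+\frac{|y-x|^2}{2h},\qquad\Phi(y)=\cC(T(y),y)\ \text{ on }\{T>0\},\qquad\Lambda=tI(\theta,a).
\end{equation}
Note that $\cC\geq\max(h,\sqrt2|y-x|)$. We use Proposition~\ref{geom} below. In particular, $\Phi$ attains its minimum $\Lambda$ at a point $\hat y$, and $\frac23\Lambda\leq\hat\rho t\leq\Lambda\leq\frac56t$. Under \eqref{range}, $\Lambda\to\infty$ and $T(x)=\bar\rho t\geq\Lambda$. It suffices to consider sequences along which $\hat\rho$ and $q$ converge, and $k$ is either constant or tends to infinity.

\subsection{Localization of the first branching}

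We treat the two probabilities together. Let
$$\big(\mathcal P,\Psi(s,y)\big)=\big(P(X(t,x)<k),\,P(\wX(s,y)<k)\big)\quad\text{or}\quad\big(kP(X(t,x)=k),\,kP(\wX(s,y)=k)\big).$$
In both cases the event $\{\tau\geq t-1\}$ contributes at most $E[Z_t(\R^d);\tau\geq t-1]=e^{2-t}$ to $\mathcal P$. Writing $x-y$ for the position of the first branching, we get
\begin{equation}\label{first}
\mathcal P=\int_{\R^d}\int_0^{t-1}e^{-h}p_h(y-x)\,\Psi(t-h,y)\dd h\dd y+O(e^{-t}).
\end{equation}
On the unit ball around $\hat y$ we have $T=\hat\rho t+O(1)$ and $\Phi\leq\Lambda+C$. Hence
\begin{equation}\label{Jlow}
J\geq c\Lambda^{-d/2}e^{-\Lambda},
\end{equation}
and the error in \eqref{first} is $o(J)$.

Let $r=T(y)-h$, which is the variable of Lemma~\ref{pair} for $s=t-h$. Let $\mathcal E=\cC+\frac32r_+$. Since $T(x)>0$, we have $-r\leq h+|y-x|/\sqrt2\leq\frac32\cC$. Use Lemma~\ref{pair} with exponent $3/2$ when $r\geq0$, and with a small exponent $\gamma$ when $r<0$. The integrand of \eqref{first} is then at most
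$$C_\gamma h^{-d/2}e^{-\gamma\cC/2}e^{-(1-2\gamma)\mathcal E}.$$
The integral of $h^{-d/2}e^{-\gamma\cC/2}$ over all $h>0$ and $y$ is a finite constant. So for fixed $\delta\in(0,1)$, taking $\gamma$ small, the set $\{\mathcal E>(1+\delta)\Lambda\}$ contributes $o(J)$, by \eqref{Jlow}.

Similarly, $\int_{\{T>0\}}T^{-d/2}e^{-\gamma\Phi}\dd y\leq C_\gamma$. Indeed $\Phi\geq\sqrt2|y-x|$, and where $T\leq1$ we have $|y-x|\geq\sqrt2$ and hence $\Phi\geq1/T$. Therefore
\begin{equation}\label{Jloc}
\text{the set }\{\Phi>(1+\delta)\Lambda\}\text{ contributes }o(J)\text{ to the integral }J.
\end{equation}

Define
$$\mathcal Y_\epsilon=\Big\{y:\ |T(y)-\hat\rho t|+\big||y-x|-|\hat y-x|\big|\leq\epsilon\Lambda\Big\}.$$
If $\Phi(y)\leq(1+\delta)\Lambda$, then Proposition~\ref{geom}(i) and (ii) give $|T(y)-\hat\rho t|\leq\sqrt\delta\Lambda$. As $|y-x|^2=2T(y)(\Phi(y)-T(y))$, it follows that $y\in\mathcal Y_{C\delta^{1/4}}$.

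Now suppose $\mathcal E(h,y)\leq(1+\delta)\Lambda$. If $r\geq0$, then $\Phi(y)\leq\cC+r$, so $\Phi(y)+r/2\leq(1+\delta)\Lambda$. If $r<0$, take $\lambda$ and $y'$ from Proposition~\ref{geom}(ii). Then $\lambda\geq1/(1+\delta)$ and $\Phi(y')\leq(1+\delta)\Lambda$, and $|y-y'|+|h-T(y')|\leq C\delta\Lambda$. In both cases $y\in\mathcal Y_{C\delta^{1/4}}$ and $|r|\leq C\delta\Lambda$.

Since $\delta$ is arbitrary, there is a sequence $\epsilon\to0$ with $\epsilon\Lambda\to\infty$ such that, with errors $o(J)$, we may restrict \eqref{first} to $\{y\in\mathcal Y_\epsilon,\ |r|\leq\epsilon\Lambda\}$ and the integral $J$ to $\mathcal Y_\epsilon$.

\subsection{Evaluation of the main term}

On the restricted set, $h=(1+o(1))\hat\rho t<t-1$. By Proposition~\ref{geom}(iv), uniformly on this set,
$$\partial_h\log\big(e^{-h}p_h(y-x)\big)=-1-\frac d{2h}+\frac{|y-x|^2}{2h^2}=-\kappa(1+q)+o(1).$$
Consequently
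\begin{equation}\label{main}
\mathcal P=\int_{\mathcal Y_\epsilon}e^{-T(y)}p_{T(y)}(y-x)\left[\int_{-\epsilon\Lambda}^{\epsilon\Lambda}e^{(\kappa(1+q)+o(1))r}\,\Psi(\sigma_{k,t}(y)+r,y)\dd r\right]\mathrm dy+o(J).
\end{equation}
By \eqref{kappa}, $\kappa(1+q)\in[1/2,1]$, and by Lemma~\ref{pair}, $\Psi\leq C\min(e^{-r/4},e^{-3r/2})$. So dominated convergence applies to the inner integral.

From now on $\hat\rho,q,\kappa$ denote their limits. Fix $r$, take any sequence of points $y\in\mathcal Y_\epsilon$, and let $s=\sigma_{k,t}(y)+r$. Then $s/t\to1-\hat\rho\geq1/6$. Since $|y|^2/(2\sigma_{k,t}^2)=1-at/\sigma_{k,t}$, we also have $Q\to q$. By \eqref{wsigma},
$$e^{-w_k(s,y)}\to z:=(1-\hat\rho)^{-\chi}e^{(1+q)r}.$$
Proposition~\ref{front} and Lemma~\ref{pair} show that $\Psi(s,y)$ has a limit $\Psi_\infty(z)$ that does not depend on the choice of the points $y$. The inner integral in \eqref{main} therefore converges uniformly on $\mathcal Y_\epsilon$, and
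\begin{equation}\label{ratio}
\frac{\mathcal P}J\to\frac{(1-\hat\rho)^{\chi\kappa}}{1+q}\int_0^\infty z^{\kappa-1}\Psi_\infty(z)\dd z<\infty.
\end{equation}

Suppose $k\to\infty$, and put $\Upsilon=b(q)(W_q+W_q')$. For the first choice of $\Psi$ we have $\Psi_\infty(z)=P(z\Upsilon<1)$. The integral in \eqref{ratio} is then $E[\Upsilon^{-\kappa}]/\kappa=\cA(q)$, which is therefore finite. For the second choice, $\Psi_\infty(z)$ is the density of $z\Upsilon$ at $1$, and the integral is $E[\Upsilon^{-\kappa}]=\kappa\cA(q)$.

Suppose $k$ is constant. Then $q=1$, $\kappa=\sqrt2-1$, and $\wX\Rightarrow S(e^{K_k}z(W_1+W_1'))$. By a change of variable, the two integrals are $\omega_k\cA(1)$ and $\omega_k'\kappa\cA(1)$, where
\begin{equation}\label{omega}
\begin{aligned}
\omega_k&=\kappa\Big(\frac{b(1)L_k}{k}\Big)^{\kappa}\int_0^\infty z^{\kappa-1}P(S(z)<k)\dd z,\\
\omega_k'&=k\Big(\frac{b(1)L_k}{k}\Big)^{\kappa}\int_0^\infty z^{\kappa-1}P(S(z)=k)\dd z.
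\end{aligned}
\end{equation}
Both are positive, since $S$ has jumps of size one.

It remains to see that $\cA$ is continuous and that $\omega_k,\omega'_k\to1$. Every $q\in[0,1]$ is the limit along some sequence satisfying \eqref{range} with $k\to\infty$: take $x=0$ and let $a$ tend to a suitable point of $[0,1/2]$. Given $q_n\to q$, choose for each $n$ a triple $(t,x,k)$ far enough along a sequence for $q_n$. Applying \eqref{ratio} to these triples gives $\cA(q_n)\to\cA(q)$. In the same way, choose for each $k$ a triple $(t,0,k)$ with $t$ large enough. Along these triples $k\to\infty$ and $q\to1$, so $\omega_k\to1$ and $\omega_k'\to1$. This proves the two equivalents.

\subsection{The range of validity}

If \eqref{range} holds, Lemma~\ref{behind} with $\eta=0$ gives $P(X(t,x)<k)\leq Ce^{-3T(x)/4}\to0$. If it fails, then along a subsequence $w_k(t,x)$ converges or tends to $+\infty$. In the first case, Proposition~\ref{front} gives a positive limit for $P(X(t,x)<k)$ along a further subsequence. In the second case, $P(X(t,x)\geq k)\leq v_k(t,x)/(1-e^{-1})\to0$ by \eqref{upper}. \qed

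\begin{proof}[Proof of Corollary~\ref{cor1}]
The first assertion is the localization $h=(1+o(1))\hat\rho t$. For the second, repeat the proof with $\Psi=P(\wX<\lambda k)$, which obeys the same bounds. The integral in \eqref{ratio} becomes $\lambda^\kappa\cA(q)$.
\end{proof}

\section{Analysis of the optimization problem}\label{opt}

This section is deterministic. Let $t>0$, $|x|=\sqrt2\theta t$ and $0\leq a<1-\theta^2$. Define $T$, $\cC$ and $\Phi$ by \eqref{J} and \eqref{cost}, and put $\sigma=t-T$.

\begin{proposition}\label{geom}\leavevmode
\begin{itemize}
\item[(i)] The minimizer $\hat\rho$ is unique, and $f(\rho)\geq I+2(\rho-\hat\rho)^2/\rho$ on $(0,1-a]$.
\item[(ii)] $\Phi(y)\geq tf(T(y)/t)$, with equality exactly when $x\cdot y=|x||y|$. In particular $\min\Phi=tI$. If $h>0$ and $h\geq T(y)$, there is $\lambda\in(0,1]$ such that $y'=x+\lambda(y-x)$ satisfies $T(y')=\lambda h$ and $\Phi(y')=\lambda\,\cC(h,y)$.
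\item[(iii)] $(1-\theta^2-a)/3\leq I\leq5/6$.
\item[(iv)] Every minimizer $\hat y$ of $\Phi$ satisfies $T(\hat y)=\hat\rho t$ and
$$\frac{\hat y-x}{T(\hat y)}=\frac{\kappa\hat y}{\sigma(\hat y)},\qquad\frac{|\hat y|^2}{2\sigma(\hat y)^2}=q,\qquad 1-\frac{|\hat y-x|^2}{2T(\hat y)^2}=\kappa(1+q).$$
Hence $x=\varsigma\hat y$ and $I=(1+q\kappa^2)\hat\rho\leq\frac32\hat\rho$.
\item[(v)] The matrix $T(\hat y)\nabla^2\Phi(\hat y)$ has radial eigenvalue $(8q+\varsigma(1-q)^2)/(1+q)^2$ and $d-1$ transverse eigenvalues $\varsigma$. If $\hat y=0$, all $d$ eigenvalues equal $\varsigma$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A minimizer exists, since $f$ is continuous and $f(0+)=\infty$. In terms of $z=1/\rho$,
$$f(\rho)-2\rho=a-2+(1-a+\theta^2)z-2\theta\sqrt{(z-1)((1-a)z-1)}.$$
This is convex in $z$, because the geometric mean of two nonnegative affine functions is concave. Convexity and the first-order inequality at a minimizer $\hat\rho$ give
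$$\big(f(\rho)-2\rho\big)-\big(f(\hat\rho)-2\hat\rho\big)\geq2\hat\rho^2(1/\rho-1/\hat\rho).$$
This rearranges to the stated bound, which implies uniqueness.

(ii) The relation $T(y)=\rho t$ means $|y|=\sqrt2\,tg(\rho)$, and $|y-x|\geq\big||y|-|x|\big|$. This gives the first two assertions. For the last, the function $\lambda\mapsto T(x+\lambda(y-x))-\lambda h$ is positive at $0$ and nonpositive at $1$, and $\cC$ is homogeneous of degree one in $(h,y-x)$.

(iii) By (ii), $\cC(h,y)\geq tI$ whenever $h>0$ and $h\geq T(y)$. Take $h=2t/3$, and move $x$ radially outward by $\sqrt2t/3$ to obtain $y$. Then $T(y)\leq t-|y|/\sqrt2\leq h$ and $\cC(h,y)=5t/6$. For the lower bound,
$$t(1-\theta^2-a)=\int_{\sigma(x)}^t\Big(1+\frac{|x|^2}{2h^2}\Big)\dd h\leq2T(x)\leq2T(\hat y)+\sqrt2|\hat y-x|\leq3\Phi(\hat y).$$

(iv) By (i) and (ii), $T(\hat y)=\hat\rho t$. By (iii), $\sigma(\hat y)\geq t/6$, so $\sigma$ is smooth near $\hat y$ even if $a=0$. From $\sigma-|y|^2/(2\sigma)=at$ we get, at $\hat y$,
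$$\frac{|\hat y|^2}{2\sigma^2}=q,\qquad\nabla\sigma=\frac{\hat y}{(1+q)\sigma}.$$
Let $\mathbf v=(\hat y-x)/T(\hat y)$ and $\kappa'=(1-|\mathbf v|^2/2)/(1+q)$. Since $\cC(h,\hat y)\geq tI$ for $h\geq T(\hat y)$, the derivative $\partial_h\cC=1-|\mathbf v|^2/2$ at $(T(\hat y),\hat y)$ is nonnegative. Thus $\kappa'\geq0$. The equation $\nabla\Phi(\hat y)=0$ reads $\mathbf v=\kappa'\hat y/\sigma$. Hence $\kappa'$ solves \eqref{kappa}, and $\kappa'=\kappa$. Finally $q\kappa^2\leq1/2$ by \eqref{kappa}.

(v) The Hessian of $\Phi$ at $\hat y$ is the quadratic form
$$z\mapsto\frac{|z+(\nabla\sigma\cdot z)\mathbf v|^2}{T}-\kappa(1+q)\,z\cdot\nabla^2\sigma\,z.$$
The radial and transverse eigenvalues of $\nabla^2\sigma$ are $(1-q)^2/((1+q)^3\sigma)$ and $1/((1+q)\sigma)$. Now use $\kappa T/\sigma=1-\varsigma$ and the identity $(1+q+2q\kappa)^2=(1-q)^2+8q$, which follows from \eqref{kappa}.
\end{proof}

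\section{Proof of Theorem~\ref{thm2}}\label{proof2}

Apply Theorem~\ref{thm1} with $x=x_t$ and $k=\lceil e^{at}\rceil$. The parameters \eqref{par} are
$$\theta_t=\theta+\frac{|x_0|}{\sqrt2\,t},\qquad a_t=a+\frac{\lambda_t}t,\qquad\text{where }e^{\lambda_t}\sim\frac{t^\chi}{1+at}.$$
They converge to $(\theta,a)$, so \eqref{range} holds. By uniqueness of the minimizer, the associated values of $\hat\rho$, $q$ and $\kappa$ converge too. It remains to prove that
\begin{equation}\label{Jgoal}
J\sim(1+q)\,e^{\kappa\lambda_t}\,\mathcal G_t\,e^{-tI(\theta,a)}.
\end{equation}

Put
$$\rho(z;a)=1-\frac a2-\sqrt{\frac{a^2}4+\frac{|z|^2}2},\qquad\varphi(z;\mathsf x,a)=\rho(z;a)+\frac{|z-\mathsf x|^2}{2\rho(z;a)}.$$
The substitution $y=tz$ gives
$$J=\int_{\{\rho(z;a_t)>0\}}\Big(\frac t{2\pi\rho(z;a_t)}\Big)^{d/2}e^{-t\varphi(z;x_t/t,a_t)}\dd z.$$
Let $\varphi_0=\varphi(\cdot\,;\sqrt2\theta\mathbf e,a)$. By Proposition~\ref{geom} with $t=1$, its set of minimizers has one of three forms.
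\begin{itemize}
\item[(a)] If $\theta>0$ or $a>1/2$, it is a single point. Here $\varsigma>0$, since $\varsigma=\theta/g(\hat\rho)$ for $\theta>0$ and $\varsigma=2-1/a$ for $\theta=0$. So the minimum is nondegenerate.
\item[(b)] If $\theta=0$ and $a<1/2$, then $q>0$ and $\varsigma=0$. The set is the sphere of radius $\sqrt{2q}(1-\hat\rho)=\sqrt{2q}\,\kappa\hat\rho$, and the radial second derivative on it is $8q/((1+q)^2\hat\rho)$.
\item[(c)] If $\theta=0$ and $a=1/2$, it is the origin. Here $f(\rho)=\frac12+2(\rho-\frac12)^2/\rho$ and $\rho(z;\frac12)=\frac12-|z|^2+O(|z|^4)$, so $\varphi_0(z)-I\sim4|z|^4$ as $z\to0$.
\end{itemize}

By \eqref{Jloc} and continuity, only an arbitrarily small fixed neighbourhood of the minimizers contributes to $J$. There $\varphi$ is jointly smooth, and its parameters differ from their limits by $O(t^{-1}\log t)$. In all three cases $\varphi_0-I$ is at least a constant times the fourth power of the distance to the minimizers. We may therefore restrict the integral to distances at most $t^{-1/5}$.

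At a minimizer $\hat z$ we have $\partial_a\rho=-1/(1+q)$. Proposition~\ref{geom}(iv) then gives $\partial_a\varphi=-\kappa$ and $\nabla_{\mathsf x}\varphi=-\kappa\hat z/(1-\hat\rho)$. Hence, uniformly for $|z-\hat z|\leq t^{-1/5}$,
$$t\varphi(z;x_t/t,a_t)=t\varphi_0(z)-\kappa\lambda_t-\frac{\kappa\,x_0\cdot\hat z}{1-\hat\rho}+o(1),\qquad\text{where }\frac{|\hat z|}{1-\hat\rho}=\sqrt{2q}.$$

We now apply Laplace's method to $Je^{tI-\kappa\lambda_t}$. In case (a) it converges to
$$e^{\kappa\sqrt{2q}\,|x_0|}\det\big(\hat\rho\,\nabla^2\varphi_0(\hat z)\big)^{-1/2},$$
which is $(1+q)\mathcal G_t$ by Proposition~\ref{geom}(v). In case (b), polar coordinates give the equivalent
$$\frac{1+q}{\sqrt{8q}}\Big(\frac{t\cdot2q\kappa^2\hat\rho^2}{2\pi\hat\rho}\Big)^{(d-1)/2}\int_{S^{d-1}}e^{\kappa\sqrt{2q}\,x_0\cdot\mathbf n}\dd\mathbf n=(1+q)\mathcal G_t.$$
In case (c) we have $q=0$, and the equivalent is
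$$\Big(\frac t\pi\Big)^{d/2}\int_{\R^d}e^{-4t|z|^4}\dd z=\frac{\Gamma(d/4)}{2\Gamma(d/2)}\Big(\frac t4\Big)^{d/4}=\mathcal G_t.$$
This proves \eqref{Jgoal}, and with it the theorem. \qed

\end{document}
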